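\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NS}{{\rm NS}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[Real and complex multiplication in brilliant families]{Real and complex multiplication in brilliant families of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

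\begin{abstract}\noindent
We classify the fibres with complex multiplication (CM) in twistor families of K3 surfaces and in their analogues for arbitrary real $(1,1)$-classes. Up to conjugation, there are at most two of them, or infinitely many on one geodesic, or they are dense. They always have the same maximal totally real subfield. A CM K3 surface has a K\"ahler class with dense CM fibres if and only if its Picard number is at least eight. In contrast, if the class is integral of non-zero square and the Picard number is at most $18$, then no other fibre has a non-scalar Hodge endomorphism. This corrects a theorem of Huybrechts. We also compute the totally real subfields of all projective fibres in a brilliant family of twistor or Dwork type, with no assumption on the central fibre.
\end{abstract}

\maketitle

This paper studies how Hodge endomorphisms of K3 surfaces are distributed in twistor families and related deformations. Let $S$ be a complex K3 surface, let $P_0\subset H^2(S,\RR)$ be the plane spanned by the real and imaginary parts of a holomorphic two-form, and let $0\ne\ell\in H^{1,1}(S,\RR)$. We put
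$$W=P_0\oplus\RR\cdot\ell,\qquad d=(\ell.\ell),$$
and denote by $\Pi_\ell\subset\PP(W^\ast)$ the set of positive planes in $W$. By the surjectivity of the period map, each $t\in\Pi_\ell$ is the period plane $P_t$ of a K3 surface $\ks_t$, unique up to complex conjugation. We call $\ks_t$ the \emph{fibre} over $t$. Conjugate surfaces are counted once, and $\ks_0=S$.

For a K\"ahler class $\ell$ these are the fibres of the twistor space. For an integral class $\ell$, the fibres off the \emph{equator} $\{t\mid\ell\in P_t\}$ form the \emph{brilliant family} of Huybrechts \cite{HuyBr}. It is of twistor, Brauer, or Dwork type according as $d>0$, $d=0$, or $d<0$. A \emph{geodesic} is the intersection of $\Pi_\ell$ with a line in $\PP(W^\ast)$. In the three cases, this is a great circle, an affine line, or a geodesic of the hyperbolic plane.

We write $T(S)\subset H^2(S,\QQ)$ for the rational transcendental lattice and $K(S)\subset\CC$ for its field of Hodge endomorphisms, embedded by its action on $H^{2,0}(S)$. If $S$ is projective, then $K^0(S)=K(S)\cap\RR$ is the maximal totally real subfield \cite{Zarhin}. The surface has \emph{complex multiplication} (CM) if it is projective and $K(S)$ is a CM field of degree $\dim T(S)$.

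\subsection{}
The main theorem of \cite{HuyBr}, Theorem 0.2 there, asserts the following for a brilliant family whose central fibre $S$ has CM:
\begin{quote}
$(\ast)$ Every projective fibre $\ks_t$ with $\rho(\ks_t)=\rho(S)$ has CM, and $K^0(\ks_t)\cong K^0(S)$.
\end{quote}
For twistor families this is the main theorem of \cite{HuyCM}. The assertion is true if $d=0$ or $\rho(S)=20$. Our first result shows that in all other cases it fails at every point $t\ne0$ to which it applies. A counterexample that can be checked by hand is given in \S\ref{sec:counter}.

\begin{thm}\label{thm:rigid}
Let $S$ be projective, let $\ell\in H^{1,1}(S,\ZZ)$ with $d\ne0$, and let $0\ne t\in\Pi_\ell$.
\begin{enumerate}
\item[{\rm (i)}] If $K^0(S)\ne\QQ$, for instance if $S$ has CM and $\rho(S)\le18$, then $K(\ks_t)=\QQ$.
\item[{\rm (ii)}] If $K(S)\ne\QQ$ and $\ks_t$ is projective, then $K^0(\ks_t)=\QQ$.
\item[{\rm (iii)}] If $S$ has CM with $\rho(S)\le 18$ and $\ks_t$ is projective with $\rho(\ks_t)\geq\rho(S)$, then $\ks_t$ is not defined over $\bar\QQ$.
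\end{enumerate}
\end{thm}

The inequality $\rho(\ks_t)\geq\rho(S)$ holds for all projective twistor fibres. So in (iii) the two poles are the only fibres of the twistor space that are defined over a number field.

\subsection{}
Part of $(\ast)$ survives, and it does so in much greater generality. In the next theorem $S$ need not have CM or be projective, $\ell$ need not be rational, and the equator is allowed.

\begin{thm}\label{thm:general}
Let $S$ be any K3 surface and $0\ne\ell\in H^{1,1}(S,\RR)$.
\begin{enumerate}
\item[{\rm (i)}] If a field is contained in $K^0(\ks_t)$ for three projective fibres not on a common geodesic, then it is contained in $K^0(\ks_t)$ for all projective fibres. Outside finitely many geodesics, all projective fibres have the same field $K^0(\ks_t)$.
\item[{\rm (ii)}] Any two CM fibres have the same field $K^0(\ks_t)$ and the same Picard number.
\item[{\rm (iii)}] The set of CM fibres has at most two elements, or is an infinite subset of a geodesic, or is dense in $\Pi_\ell$.
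\item[{\rm (iv)}] If the CM fibres are dense, then every projective fibre with their Picard number has CM. If in addition $d>0$, then every projective fibre has CM.
\end{enumerate}
\end{thm}

All three cases in (iii) occur, see Theorem \ref{thm:propagate} and Corollary \ref{cor:CMcount}.

\subsection{}
We can now say exactly along which classes complex multiplication propagates. The right field of definition for $\ell$ turns out to be $K^0(S)$.

\begin{thm}\label{thm:propagate}
Assume that $S$ has CM, and let $F=K^0(S)$.
\begin{enumerate}
\item[{\rm (i)}] The CM fibres are dense in $\Pi_\ell$ if and only if $\ell$ is a real multiple of a class $\ell_F\in\NS(S)\otimes F$ with $(\ell_F.\tau\ell_F)=0$ for all embeddings $\id\ne\tau\colon F\hookrightarrow\RR$. In this case $(\ast)$ holds on all of $\Pi_\ell$.
\item[{\rm (ii)}] Such a class with $d\ne0$ exists if and only if $\rho(S)\geq8$, and then these classes are dense in $\NS(S)\otimes\RR$.
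\end{enumerate}
In particular, $S$ has a K\"ahler class for which all projective twistor fibres have CM if and only if $\rho(S)\geq8$.
\end{thm}

An integral class satisfies the condition in (i) exactly when $d=0$ or $F=\QQ$. This recovers the two cases in which $(\ast)$ holds for brilliant families.

\subsection{}
For integral $\ell$ with $d\ne0$, the fields $K^0(\ks_t)$ can be computed with no assumption on $S$. A point $t$ off the equator will be identified with the linear form $t\in P_0^\ast$ for which $P_t=\{x+t(x)\ell\mid x\in P_0\}$.

\begin{thm}\label{thm:structure}
Let $S$ be any K3 surface and $\ell\in H^{1,1}(S,\ZZ)$ with $d\ne0$. Assume that $K^0(\ks_t)\ne\QQ$ for some projective fibre with $t\ne0$. Then there are a totally real field $F\ne\QQ$, a form $0\ne u\in P_0^\ast$, and $m\in\QQ^\ast$ such that every projective fibre satisfies
$$K^0(\ks_t)=\begin{cases}
F&\text{if } t=\eps u\text{ with }\eps\in\QQ,\ \eps^2=m,\\
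\QQ(\eps)&\text{if } t=\eps u\text{ with }\eps\in F\text{ quadratic over }\QQ\text{ of norm }m,\\
\QQ&\text{otherwise.}
\end{cases}$$
\end{thm}

Thus, real multiplication is confined to a single geodesic through $S$, and a field of degree at least three occurs at no more than two points.

\begin{cor}\label{cor:CMcount}
Let $\ell$ be integral with $d\ne0$, and let $\ks_t$ be a CM fibre with $\rho(\ks_t)\le18$.
\begin{enumerate}
\item[{\rm (i)}] If $t=0$, there is no other CM fibre.
\item[{\rm (ii)}] If $t\ne0$ and $\rho(\ks_t)\le16$, the CM fibres are exactly $\ks_t$ and $\ks_{-t}$.
\item[{\rm (iii)}] If $t\ne0$ and $\rho(\ks_t)=18$, there are infinitely many CM fibres, all on the geodesic through $0$ and $t$.
\end{enumerate}
Each case occurs for both signs of $d$.
\end{cor}

We do not classify the fibres for which $K(\ks_t)$ is a CM field of degree less than $\dim T(\ks_t)$. These can be dense even when $S$ is projective without CM, see \S\ref{sec:imag}.

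\subsection{}
The closest earlier work is \cite{HuyCM,HuyBr} and its continuation by Vigan\`o \cite{Vigano}. It is shown in \cite{HuyCM} that projective fibres on the equator have no CM when $S$ has CM and $\rho(S)<20$. In \cite[Rem.\ 2.10]{HuyBr} it is observed that the obvious transport of an endomorphism to another fibre does not respect the Hodge structure. Theorem \ref{thm:rigid} strengthens both statements. It also shows that the CM assertion in \cite[Thm.\ 0.1]{Vigano}, which rests on $(\ast)$, requires $\rho(S)=20$.

Our method is to compare a period plane with its conjugates under ${\rm Aut}(\CC)$. It builds on the eigenspace decompositions of Zarhin \cite{Zarhin} and van Geemen \cite{vG}. Deformations that preserve a given self-adjoint endomorphism, including twistor deformations, were considered by Schlickewei \cite{Schl}. Trace forms are used to construct K3 surfaces with prescribed endomorphisms in \cite{vG,Taelman,BGS}, and we use them in the same spirit for Theorem \ref{thm:propagate}. Numbered references to \cite{HuyCM,HuyBr,Vigano} are to the arXiv versions.

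\section{Examples of families}\label{sec:examples}
We begin with three constructions. Throughout, $U$ is the hyperbolic plane, and the K3 lattice is $U^{\oplus3}\oplus E_8(-1)^{\oplus2}$.

\subsection{}\label{sec:counter}
Use coordinates $(x_1,y_1,x_2,y_2)$ on the first two copies of $U$, with quadratic form $2x_1y_1+2x_2y_2$. Let $S$ be the K3 surface with period
$$\sigma_0=(1,\sqrt2,i,i\sqrt2).$$
The four coordinates are linearly independent over $\QQ$, so $T(S)=U^{\oplus2}\otimes\QQ$. Hence $S$ is projective with $\rho(S)=18$, and $P_0=\{y_1=\sqrt2x_1,\ y_2=\sqrt2x_2\}$. Consider the maps
$$A(x_1,y_1,x_2,y_2)=(y_1,2x_1,y_2,2x_2),\qquad J(x_1,y_1,x_2,y_2)=(x_2,y_2,-x_1,-y_1).$$
The first is self-adjoint and the second is an isometry. They multiply $\sigma_0$ by $\sqrt2$ and by $i$. Therefore, $S$ has CM by $\QQ(\sqrt2,i)$.

Let $\ell$ be any ample class, so $d\geq2$. Choose $\mu\in\CC$ with $\mu^2=-(1+d\sqrt2)$ and put
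$$\sigma=(1,\sqrt2,\mu,\mu\sqrt2)+2\ell\in W\otimes\CC.$$
Then $(\sigma.\sigma)=2\sqrt2(1+\mu^2)+4d=0$. So $\sigma$ is the period of a twistor fibre $\ks_t$, and $t$ is not on the equator. As $1,\sqrt2,\mu,\mu\sqrt2$ are linearly independent over $\QQ$, we have
$$T(\ks_t)=\{z+2x_1(z)\ell\mid z\in T(S)\}.$$
Its quadratic form is $2x_1(y_1+2dx_1)+2x_2y_2$, which has signature $(2,2)$. Hence $\ks_t$ is projective with $\rho(\ks_t)=18$.

If $\ks_t$ had CM by a field $K$, then $\CC\cdot\sigma$ would be an eigenline of $K$ and so defined over $K$. This would give $\mu\in K$. But $\mu$ is not real and has the real conjugate $\sqrt{d\sqrt2-1}$, which is impossible in a CM field. So $(\ast)$ is false.

\begin{remark}
The example locates a faulty step in \cite{HuyCM}. According to \cite[Rem.\ 2.6(ii)]{HuyCM}, a rational endomorphism that has the period as an eigenvector with real eigenvalue is self-adjoint. This is used in the CM criterion \cite[Lem.\ 2.12]{HuyCM}. Transported to $T(\ks_t)$, the map $A$ multiplies $\sigma$ by $\sqrt2$, but it is not self-adjoint because of the term $4dx_1^2$. The argument given there assumes that the complex solutions of a certain linear equation are spanned by its rational solutions, although the equation has complex coefficients.
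\end{remark}

On the same surface, the class $(1,\sqrt2)$ in the third copy of $U\otimes\RR$ has positive square and is orthogonal to $(1,-\sqrt2)$. It is an example of a class as in Theorem \ref{thm:propagate}.

\subsection{}\label{sec:imag}
The next example shows that Theorem \ref{thm:rigid}(i) does not extend to imaginary quadratic $K(S)$, and that $K^0$ cannot be replaced by $K$ in Theorem \ref{thm:general}(i).

Write $U^{\oplus2}\otimes\QQ$ as the space of pairs $(x,y)\in\QQ^2\oplus\QQ^2$ with the form $x_1^2+x_2^2+2\det(x,y)$. Let $P_0=\{y=\theta x\}$ for a real transcendental number $\theta$, and let $\ell$ be an ample class on the corresponding K3 surface. For $t=k_1x_1+k_2x_2$ with $k_1,k_2\in\QQ$, the space $T(\ks_t)$ is the graph of $t$. Its form is
$$h_t(x)+2\det(x,y),\qquad h_t=x_1^2+x_2^2+d\,t^2,$$
and has signature $(2,2)$. Choose $0\ne J\in M_2(\QQ)$ skew-adjoint for $h_t$. It has trace zero, so it is skew-adjoint for $\det$ as well. Therefore $(J,J)$ is skew-adjoint on $T(\ks_t)$ and preserves $P_t$. It is thus a Hodge endomorphism. As $P_t$ is not defined over $\bar\QQ$, the fibre has no CM, and we obtain
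$$K(\ks_t)=\QQ\Big(\sqrt{-1-d(k_1^2+k_2^2)}\Big).$$
These points $t$ are dense in $\Pi_\ell$ and include $t=0$.

\subsection{}\label{sec:anyfibre}
Every projective K3 surface $S'$ with $\rho(S')\geq2$ is a non-central fibre of a brilliant family with projective central fibre, for either sign of $d$.

Indeed, let $P'$ be its period plane and choose $\ell'\in\NS(S')$ with square of the desired sign. Pick $\ell\in T(S')\oplus\QQ\cdot\ell'$ close to $\ell'$ but not proportional to it, and let $\pi$ be the orthogonal projection onto $\ell^\perp$. Then $P_0=\pi(P')$ is positive and $\pi(T(S'))$ has the same signature as $T(S')$. So $P_0$ is the period plane of a projective K3 surface $S$ with $T(S)=\pi(T(S'))$, and a multiple of $\ell$ lies in $\NS(S)$. We have $P'\subset P_0\oplus\RR\cdot\ell$ and $\ell\notin P'$. Finally, $P'\ne P_0$, because $\ell$ has a non-zero component in $T(S')$ and so is not orthogonal to $P'$.

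\section{Conjugates of Hodge structures}\label{sec:Hodge}
In this section $\Lambda$ is any non-degenerate rational quadratic space of signature $(3,b-3)$. For a subfield $k\subset\CC$ we write $\Lambda_k=\Lambda\otimes k$.

\subsection{}\label{sec:galois}
For a positive plane $P\subset\Lambda_\RR$, let $T_P\subset\Lambda$ be the smallest rational subspace whose real span contains $P$. Choose an isotropic vector $0\ne\sigma\in P\otimes\CC$. It defines a Hodge structure on $T_P$ whose $(1,1)$-part is orthogonal to $P$. By the minimality of $T_P$, a Hodge endomorphism is determined by its eigenvalue on $\sigma$. So the Hodge endomorphisms form a number field $K_P\subset\CC$.

We call $P$ \emph{projective} if $T_P$ is non-degenerate with exactly two positive directions. In this case $K_P$ is totally real or a CM field, and taking adjoints corresponds to complex conjugation \cite{Zarhin}. In particular, $K^0_P=K_P\cap\RR$ is totally real and consists of the self-adjoint elements. A \emph{CM plane} is a projective plane for which $K_P$ is a CM field of degree $\dim T_P$.

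The group $G={\rm Aut}(\CC)$ acts on $\Lambda_\CC$ through the coefficients, and $(gx.gy)=g(x.y)$. We apply it to real subspaces after complexifying them. If $k\subset\CC$ is finitely generated, then $k$ is the fixed field of its pointwise stabilizer $G_k$. For a number field $F$, the cosets $G/G_F$ are the embeddings of $F$. If a subspace $X$ is defined over a totally real field $F$, then $gX$ is real and depends only on $\tau=g|_F$. We then denote it by $\tau X$.

A linear map commuting with $G$ is rational. A $G$-stable subspace is rational too, as its reduced echelon basis is $G$-invariant. Hence
\begin{equation}\label{eqn:hull}
T_P\otimes\CC=\sum_{g\in G}gP.
\end{equation}
We shall often use that a group is not the union of two proper subgroups. In particular, the complement of a proper subgroup generates the group.

\begin{lem}\label{lem:criterion}
Let $P$ be a positive plane.
\begin{enumerate}
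\item[{\rm (i)}] If $(g\sigma.\bar\sigma)\ne0$, then $g$ fixes $K_P$ pointwise.
\item[{\rm (ii)}] Let $P$ be projective and let $F\subset\CC$ be a number field. Then $F\subset K_P^0$ if and only if $gP\perp P$ for all $g\notin G_F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\varphi$ be a Hodge endomorphism with $\varphi(\sigma)=\lambda\sigma$. Pairing with $\bar\sigma$ only detects the $(2,0)$-component. So $(\varphi(x).\bar\sigma)=\lambda(x.\bar\sigma)$ for all $x\in T_P\otimes\CC$. As $\varphi$ is rational, $\varphi(g\sigma)=g(\lambda)\,g\sigma$. Taking $x=g\sigma$ gives $g(\lambda)=\lambda$.

(ii) An element $a\in K^0_P$ is self-adjoint and acts on $gP$ as the scalar $g(a)$. Hence $gP\perp P$ if $g(a)\ne a$.

For the converse, let $T_\tau$ be the sum of all $gP$ with $g|_F=\tau$. If $g|_F\ne h|_F$, then $g^{-1}hP\perp P$, and applying $g$ gives $hP\perp gP$. So the spaces $T_\tau$ are pairwise orthogonal. By \eqref{eqn:hull} they span the non-degenerate space $T_P\otimes\CC$, so their sum is direct. For $a\in F$, let $\varphi$ act on $T_\tau$ as the scalar $\tau(a)$. Then $\varphi$ commutes with $G$ and is therefore rational. It is self-adjoint and acts on $P$ as the scalar $a$. Hence $a\in K_P^0$.
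\end{proof}

\begin{lem}\label{lem:CM}
Let $F\subset\RR$ be a totally real field of degree $n$. For a positive plane $P$ the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $P$ is a CM plane with $K_P^0=F$.
\item[{\rm (b)}] $P$ is projective, $F\subset K_P^0$, and $\dim T_P=2n$.
\item[{\rm (c)}] $P$ is defined over $F$, and for every embedding $\tau\ne\id$ of $F$ the plane $\tau P$ is negative definite and orthogonal to $P$.
\end{enumerate}
In this case $K_P=F(\sqrt{-\alpha\beta})$, where $\alpha,\beta$ are the squares of an orthogonal basis of $P\cap\Lambda_F$.
\end{lem}

\begin{proof}
Clearly, (a) implies (b). Assume (b). The eigenspaces of $F$ on $T_P\otimes\RR$ are $n$ pairwise orthogonal planes permuted by $G$. The one belonging to $\tau=\id$ is defined over $F$ and contains $P$, so it equals $P$. The others are negative definite by the signature of $T_P$. This proves (c).

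Assume (c). By \eqref{eqn:hull}, $T_P\otimes\RR$ is the orthogonal sum of the planes $\tau P$, so it has signature $(2,2n-2)$. Lemma \ref{lem:criterion} gives $F\subset K_P^0$. Let $e_1,e_2$ be an orthogonal basis of $P\cap\Lambda_F$ with squares $\alpha,\beta$, and define $J$ on $P$ by $Je_1=\alpha e_2$ and $Je_2=-\beta e_1$. This map is skew-adjoint with $J^2=-\alpha\beta$, so its eigenvectors are isotropic. The direct sum of its conjugates commutes with $G$ and preserves both $P$ and $P^\perp$. It is thus a Hodge endomorphism. Hence $K_P$ contains the non-real field $F(\sqrt{-\alpha\beta})$ of degree $2n=\dim T_P$. As $T_P$ is a vector space over $K_P$, the two fields agree.
\end{proof}

\subsection{}\label{sec:threespace}
We now fix a positive plane $P_0$ and a real class $0\ne\ell\in P_0^\perp$, and define $W$, $d$, and $\Pi_\ell$ as in the introduction. Three planes in $\Pi_\ell$ lie on a common geodesic if and only if their intersection is non-zero.

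\begin{prop}\label{prop:three}
Let $P_1,P_2,P_3\in\Pi_\ell$ be projective planes not on a common geodesic, and let $F$ be a field contained in all three $K^0_{P_i}$. Then $gW\perp W$ for all $g\notin G_F$. Consequently, $F\subset K_P^0$ for every projective $P\in\Pi_\ell$.
\end{prop}

\begin{proof}
Choose a basis $e_1,e_2,e_3$ of $W$ such that $P_i$ is spanned by the $e_j$ with $j\ne i$. Any two basis vectors $e_j,e_k$, equal or not, lie in a common $P_i$. So $(e_j.ge_k)=0$ for $g\notin G_F$ by Lemma \ref{lem:criterion}(ii). The same lemma gives the last assertion.
\end{proof}

\begin{cor}\label{cor:finite}
Only finitely many fields occur as $K_P^0$ for projective $P\in\Pi_\ell$. Outside finitely many geodesics, $K_P^0$ is the intersection of all these fields.
\end{cor}

\begin{proof}
The space $W$ is defined over a finitely generated field $k$. For $g\in G_k$, the plane $gP$ lies in $W\otimes\CC$. It cannot be orthogonal to $P$, since the orthogonal complement of $P$ in this space is a line. Hence $g$ fixes $K^0_P$, which shows $K_P^0\subset k\cap\bar\QQ$. The latter is a number field, so it has only finitely many subfields.

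If one of the fields $F$ that occur is larger than their intersection, then by Proposition \ref{prop:three} the planes with $K^0_P=F$ lie on one geodesic.
\end{proof}

For CM planes the field does not vary at all.

\begin{prop}\label{prop:same}
Any two distinct CM planes $P_1,P_2\in\Pi_\ell$ have the same field $F=K^0_{P_1}=K^0_{P_2}$, and $W$ is defined over $F$.
\end{prop}

\begin{proof}
Let $F_i=K^0_{P_i}$. By Lemma \ref{lem:CM}, the line $P_1\cap P_2$ is spanned by a vector $x$ defined over the totally real field $F_1F_2$. The real plane $gP_i$ contains $gx$. It is positive definite for $g\in G_{F_i}$ and negative definite otherwise. Therefore
$$G_{F_1}=\{g\in G\mid (gx.gx)>0\}=G_{F_2},$$
and so $F_1=F_2$. Finally, $W=P_1+P_2$.
\end{proof}

\begin{prop}\label{prop:dense}
Assume that $\Pi_\ell$ contains a CM plane $P_1$. Let $F=K^0_{P_1}$ and $n=[F:\QQ]$. The following are equivalent.
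\begin{enumerate}
\item[{\rm (a)}] The CM planes are dense in $\Pi_\ell$.
\item[{\rm (b)}] The CM planes are not contained in a geodesic.
\item[{\rm (c)}] $W$ is defined over $F$, and $\tau W\perp W$ for all embeddings $\tau\ne\id$ of $F$.
\end{enumerate}
If these hold, then every projective $P\in\Pi_\ell$ with $\dim T_P=2n$ is a CM plane. If moreover $d>0$, then every projective $P\in\Pi_\ell$ is a CM plane.
\end{prop}

\begin{proof}
Clearly, (a) implies (b), and (b) implies (c) by Propositions \ref{prop:same} and \ref{prop:three}.

Assume (c). The set $W\cap\Lambda_F$ is dense in $\prod_\tau\tau W$. Given a positive plane $\langle x,y\rangle\subset W$, we can therefore find $x',y'\in W\cap\Lambda_F$ arbitrarily close to $x,y$ such that, for each $\tau\ne\id$, the pair $\tau x',\tau y'$ is close to a basis of the negative definite plane $\tau P_1$. Then $\langle x',y'\rangle$ is a CM plane by Lemma \ref{lem:CM}. This proves (a).

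Still assuming (c), let $P\in\Pi_\ell$ be projective. Then $F\subset K_P^0$ by Lemma \ref{lem:criterion}, so $P$ is a CM plane as soon as $\dim T_P=2n$. In any case, $\dim T_P$ is a multiple of $n$ and at least $2n$, as $P$ lies in an eigenspace of $F$. Now $T_P\otimes\RR$ is contained in $\sum_\tau\tau W$, which has dimension at most $3n$. For $d>0$ the inclusion is strict, because $W$ has three positive directions. Hence $\dim T_P=2n$ in this case.
\end{proof}

\begin{prop}\label{prop:geodesic}
A geodesic that contains three CM planes contains infinitely many.
\end{prop}

\begin{proof}
By Proposition \ref{prop:same}, the three planes have the same field $F$ and are defined over it. After rescaling, we can write them as $\langle z,x\rangle$, $\langle z,y\rangle$, and $\langle z,x+y\rangle$ for a basis $z,x,y$ of $W\cap\Lambda_F$. Let $\tau\ne\id$. Each of the three planes is orthogonal to its conjugate under $\tau$. This gives $z\perp\tau W$, $\tau z\perp W$, and
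$$(x.\tau x)=(y.\tau y)=(x.\tau y)+(y.\tau x)=0.$$
Hence $\langle z,x+sy\rangle$ is orthogonal to its conjugates for every $s\in\QQ$. The definiteness conditions in Lemma \ref{lem:CM}(c) hold for $s=0$ and therefore for all small $s$.
\end{proof}

\subsection{}\label{sec:rational}
From now on we assume that $\ell\in\Lambda$ and $d\ne0$. We abbreviate $K_t=K_{P_t}$ and $K^0_t=K^0_{P_t}$, and call $t$ \emph{special} if $t\ne0$, the plane $P_t$ is projective, and $K_t^0\ne\QQ$.

A plane on the equator is never orthogonal to a conjugate, since both contain $\ell$. So no point of the equator is special. Off the equator we view $t$ as a linear form on $P_0$, extended to $P_0\otimes\CC$. As $g\ell=\ell$ and $\ell\perp gP_0$, we have
\begin{equation}\label{eqn:orth}
gP_t\perp P_t\iff (x.gy)=-d\cdot t(x)\cdot g(t(y))\ \text{ for all }x,y\in P_0\otimes\CC.
\end{equation}

\begin{prop}\label{prop:rigid}
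{\rm (i)} If $P_0$ is projective and $K_0^0\ne\QQ$, then $K_t=\QQ$ for all $0\ne t\in\Pi_\ell$.

{\rm (ii)} If there is a special point, then $K_0=\QQ$.
\end{prop}

\begin{proof}
(i) Write an isotropic generator of $P_t\otimes\CC$ as $\sigma=x+c\ell$ with $x\in P_0\otimes\CC$. Then $c\ne0$, because $P_t\ne P_0$. If $g$ does not fix $K_0^0$, then $gP_0\perp P_0$ and
$$(g\sigma.\bar\sigma)=g(c)\,\bar c\,d\ne0.$$
By Lemma \ref{lem:criterion}(i), all these $g$ fix $K_t$. They generate $G$, so $K_t=\QQ$.

(ii) Let $t$ be special and let $\sigma_0\in P_0\otimes\CC$ be non-zero and isotropic. Since $t$ is real and non-zero, $t(\sigma_0)$ and $t(\bar\sigma_0)$ are non-zero. If $g$ does not fix $K_t^0$, then \eqref{eqn:orth} gives $(\bar\sigma_0.g\sigma_0)\ne0$. We conclude as in (i).
\end{proof}

To compare two special points, we allow a rational factor in \eqref{eqn:orth}.

\begin{definition}
A triple $(F,u,m)$, consisting of a totally real number field $F\ne\QQ$, a form $0\ne u\in P_0^\ast$, and $m\in\QQ^\ast$, is \emph{admissible} if
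$$(x.gy)=-d\,m\cdot u(x)\cdot g(u(y))$$
for all $x,y\in P_0\otimes\CC$ and all $g\notin G_F$.
\end{definition}

We record three properties. The first follows from Lemma \ref{lem:criterion} and \eqref{eqn:orth}, and the other two from the definition.
\begin{enumerate}
\item[(A1)] For a projective plane $P_t$ with $0\ne t\in P_0^\ast$, the triple $(F,t,1)$ is admissible if and only if $F\subset K_t^0$.
\item[(A2)] Let $\eps\in\RR$ satisfy $\eps\,g(\eps)=m$ for all $g\notin G_F$. Then $(F,u,m)$ is admissible if and only if $(F,\eps u,1)$ is.
\item[(A3)] For fixed $u$ and $m$, admissibility passes to composita and to subfields other than $\QQ$.
\end{enumerate}

\begin{lem}\label{lem:compare}
Let $(F,u,m)$ and $(F',t,1)$ be admissible. Then $t=\eps u$ for some $\eps\in\RR^\ast$, and $\eps\,g(\eps)=m$ for all $g\notin G_F\cup G_{F'}$. If $F=F'$ or $[F:\QQ]\geq3$, then one of the following holds.
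\begin{enumerate}
\item[{\rm (a)}] $\eps\in\QQ$ and $\eps^2=m$.
\item[{\rm (b)}] $\eps$ is quadratic over $\QQ$ of norm $m$, and $F'=\QQ(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
There exists $g\notin G_F\cup G_{F'}$. For any such $g$ we have $m\,u(x)g(u(y))=t(x)g(t(y))$ for all $x,y$. This proves the first assertion.

These $g$ interchange $\eps$ and $m/\eps$. So if $H$ is the stabilizer of the set $\{\eps,m/\eps\}$, then $G=G_F\cup G_{F'}\cup H$. We claim that $H=G$. For $F=F'$ this is clear. For $[F:\QQ]\geq3$ it follows from a classical observation of Scorza: if a group is the union of three proper subgroups $A,B,C$, then $A$ has index two.

We recall the argument. No two of the subgroups cover the group. So there is an $a\in A\setminus(B\cup C)$, and the sets $B\setminus A$ and $C\setminus A$ are non-empty. We have $B\cap C\subset A$, since for $x\in(B\cap C)\setminus A$ the product $ax$ would lie in none of the three subgroups. Hence, for $x\in B\setminus A$ and $y\in C\setminus A$, the element $x^{-1}y$ lies neither in $B$ nor in $C$, so it lies in $A$. Thus the complement of $A$ is a single coset.

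Now $H=G$ shows that $\eps$ is algebraic and that its conjugates are $\eps$ and $m/\eps$. If these are equal, we are in case (a). Otherwise $\eps$ is quadratic of norm $m$, and $G_{\QQ(\eps)}\subset G_F\cup G_{F'}$. Then $G_{\QQ(\eps)}$ is contained in one of the two groups, so $\QQ(\eps)$ equals $F$ or $F'$. Under either hypothesis this gives $\QQ(\eps)=F'$.
\end{proof}

The remaining case is that of two different quadratic fields.

\begin{lem}\label{lem:merge}
Let $(F_1,t_1,1)$ and $(F_2,t_2,1)$ be admissible, with $F_1\ne F_2$ quadratic. Then there is an admissible triple $(F_1F_2,u,m)$.
\end{lem}

\begin{proof}
Let $L=F_1F_2$. Let $\theta_i$ be the non-trivial automorphism of $L$ fixing $F_i$, and put $\theta=\theta_1\theta_2$. By Lemma \ref{lem:compare}, $t_2=\eps t_1$ with $g(\eps)=\eps^{-1}$ for all $g$ that restrict to $\theta$. These $g$ form a coset of $G_L$, so $\eps\in L$ and $\eps\,\theta(\eps)=1$. By Hilbert's Theorem 90, $\eps=\gamma/\theta(\gamma)$ for some $\gamma\in L^\ast$. Put
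$$\eps_1=\theta(\gamma)\,\theta_2(\gamma)\in F_1,\qquad \eps_2=\gamma\,\theta_2(\gamma)\in F_2,\qquad m={\rm N}_{L/\QQ}(\gamma).$$
Then $\eps=\eps_2/\eps_1$ and ${\rm N}_{F_i/\QQ}(\eps_i)=m$. Let $u=t_1/\eps_1=t_2/\eps_2$. By (A2), both triples $(F_i,u,m)$ are admissible, and by (A3) so is $(L,u,m)$.
\end{proof}

\begin{prop}\label{prop:structure}
Assume that there is a special point, and let $F$ be the compositum of the fields $K^0_t$ for all special $t$. Then there is an admissible triple $(F,u,m)$ such that a projective plane $P_t$ is special if and only if $t=\eps u$ with
\begin{enumerate}
\item[{\rm (a)}] $\eps\in\QQ$ and $\eps^2=m$, in which case $K_t^0=F$; or
\item[{\rm (b)}] $\eps\in F$ quadratic over $\QQ$ of norm $m$, in which case $K_t^0=\QQ(\eps)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary \ref{cor:finite}, $F$ is a totally real number field. We first choose an admissible triple $(E,u,m)$ such that $[E:\QQ]\geq3$ or $E=K^0_t$ for all special $t$. If some $K_t^0$ has degree at least three, or if all special points have the same field, we take $(K_t^0,t,1)$. Otherwise two different quadratic fields occur, and we use Lemma \ref{lem:merge}.

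Let $t$ be special. Lemma \ref{lem:compare}, applied to $(E,u,m)$ and $(K_t^0,t,1)$, gives $t=\eps u$ with $\eps$ as in (a), or with $\eps$ as in (b) and $K^0_t=\QQ(\eps)$. In both cases $\eps\,g(\eps)=m$ for all $g$ not fixing $K_t^0$. So $(K_t^0,u,m)$ is admissible by (A2). As $t$ was arbitrary, $(F,u,m)$ is admissible by (A3).

Conversely, let $P_t$ be projective with $t=\eps u$ as in (a) or (b). By (A2) and (A3), the triple $(F,t,1)$, respectively $(\QQ(\eps),t,1)$, is admissible. So $t$ is special by (A1). In case (a) we obtain $F\subset K_t^0$, and hence equality.
\end{proof}

\section{Families of K3 surfaces}\label{sec:geometric}
We now take $\Lambda=H^2(S,\QQ)$ and prove the results stated in the introduction.

\subsection{}
For $t\in\Pi_\ell$ we have $T(\ks_t)=T_{P_t}$ and $\rho(\ks_t)=22-\dim T_{P_t}$. A K3 surface is projective if and only if it has a rational $(1,1)$-class of positive square. So $\ks_t$ is projective if and only if $P_t$ is projective in the sense of \S\ref{sec:galois}. A CM surface satisfies $\rho=22-2[K^0:\QQ]$.

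\smallskip\noindent
{\it Proof of Theorem \ref{thm:rigid}.}
Assertions (i) and (ii) are Proposition \ref{prop:rigid}. For (iii) we use Tretkoff's theorem \cite{Tretkoff}: a K3 surface defined over $\bar\QQ$ whose period line is defined over $\bar\QQ$ has CM.

The space $T(S)\oplus\QQ\cdot\ell$ is the smallest rational subspace whose real span contains $W$. As $\rho(\ks_t)\geq\rho(S)$, its subspace $T(\ks_t)$ is proper. Hence $P_t=W\cap(T(\ks_t)\otimes\RR)$. By Lemma \ref{lem:CM}, $W$ is defined over $K^0(S)$. So is $P_t$, and its two isotropic lines are defined over $\bar\QQ$. By (i), $\ks_t$ has no CM, so it is not defined over $\bar\QQ$.\qed

\smallskip\noindent
{\it Proof of Theorem \ref{thm:general}.}
Assertion (i) is Proposition \ref{prop:three} together with Corollary \ref{cor:finite}, and (ii) follows from Proposition \ref{prop:same}. Assertions (iii) and (iv) follow from Propositions \ref{prop:dense} and \ref{prop:geodesic}.\qed

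\smallskip\noindent
{\it Proof of Theorem \ref{thm:structure}.}
Apply Proposition \ref{prop:structure}, and Proposition \ref{prop:rigid}(ii) for $t=0$.\qed

\smallskip\noindent
{\it Proof of Corollary \ref{cor:CMcount}.}
Assertion (i) follows from Theorem \ref{thm:rigid}(i). Let $t\ne0$ and $F=K^0(\ks_t)\ne\QQ$. All CM fibres have the field $F$, so by Theorem \ref{thm:structure} they lie on the geodesic through $0$ and $t$. If $[F:\QQ]\geq3$, they can only lie over $\pm t$. The reflection in $\ell$ is a rational isometry that maps $P_t$ to $P_{-t}$, so $\ks_{-t}$ does have CM. This proves (ii).

If $F$ is quadratic, then $P_t$ is defined over $F$, and hence so are its projection $P_0$ to $\ell^\perp$ and the form $t$. For $\eps\in F$ of norm one, $P_{\eps t}$ is defined over $F$ and is orthogonal to its conjugate by \eqref{eqn:orth}. There are infinitely many such $\eps$ in any neighbourhood of $1$, and their conjugates $\eps^{-1}$ are then close to $1$ as well. By Lemma \ref{lem:CM}, the $P_{\eps t}$ are CM planes for $\eps$ close to $1$. This proves (iii).

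There are CM K3 surfaces of every even Picard number between $2$ and $20$, see \cite[Thm.\ 3]{Taelman}. Together with \S\ref{sec:anyfibre}, this shows that all cases occur.\qed

\subsection{}
It remains to construct the classes in Theorem \ref{thm:propagate}. Let $S$ have CM, and put
$$F=K^0(S),\qquad n=[F:\QQ],\qquad N=\NS(S)\otimes\QQ.$$
Then $N$ has signature $(1,21-2n)$. For $\xi\in F^\ast$, let $X_\xi$ be the $\QQ$-vector space $F$ with the form $\Tr_{F/\QQ}(\xi xy)$. We use the same notation over $\QQ_p$ for $\xi\in(F\otimes\QQ_p)^\ast$.

\begin{prop}\label{prop:trace}
Assume $n\le7$. There exists $\xi\in F^\ast$ of either prescribed sign, with $\tau(\xi)<0$ for all $\tau\ne\id$, such that $X_\xi$ embeds isometrically into $N$.
\end{prop}

\begin{proof}
For any $\xi$ with these signs, $X_\xi$ has signature $(1,n-1)$ or $(0,n)$, so it embeds into $N$ over $\RR$. For $n\le6$ the codimension $22-3n$ is at least three. An embedding then exists over every $\QQ_p$, and hence over $\QQ$, by \cite[63:21, 66:3]{OM}. So let $n=7$ and $\dim N=8$.

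We first show that for each prime $p$ there is a $\xi_p\in(F\otimes\QQ_p)^\ast$ such that $X_{\xi_p}$ embeds into $N_p=N\otimes\QQ_p$. Over $\QQ_p$, every form of dimension at least five is isotropic, and there is a unique anisotropic quaternary form $A$. So there are two cases.

Suppose $N_p\cong U^{\oplus3}\oplus\langle c,c'\rangle$. Write $F=\QQ(\theta)$, with minimal polynomial $f$. By Euler's formula, $\Tr(\theta^j/f'(\theta))$ is $0$ for $0\le j\le5$ and $1$ for $j=6$. Take $\xi_p=c/f'(\theta)$. Then $1,\theta,\theta^2$ span a totally isotropic subspace orthogonal to $\theta^3$, and $\theta^3$ has square $c$. Hence $X_{\xi_p}\cong U^{\oplus3}\oplus\langle c\rangle$, which embeds into $N_p$.

Suppose $N_p\cong U^{\oplus2}\oplus A$. The space $\Lambda\otimes\QQ_p$ is hyperbolic, because $E_8\otimes\QQ\cong\langle1\rangle^{\oplus8}$ and $\langle1\rangle^{\oplus4}\cong\langle-1\rangle^{\oplus4}$ over $\QQ_p$. So the anisotropic part of $T(S)\otimes\QQ_p$ has dimension four. Let $e_1,e_2$ be an orthogonal basis of $P_0\cap\Lambda_F$ with squares $\alpha,\beta$. By Lemma \ref{lem:CM}, the map $(x,y)\mapsto\sum_\tau\tau(xe_1+ye_2)$ is an isometry
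$$X_\alpha\oplus X_\beta\cong T(S).$$
Over $\QQ_p$, each summand has an anisotropic part of dimension one or three, and these cannot both be one. Say $X_\alpha\otimes\QQ_p\cong U^{\oplus2}\oplus A_3$ with $A_3$ anisotropic. The form $A_3\oplus\langle\det A_3\rangle$ is anisotropic: otherwise, having square determinant, it would be hyperbolic, and $A_3$ would be isotropic. So this form is $A$, and $\xi_p=\alpha$ works.

To globalize, let $\Sigma$ be a finite set of primes containing $2$ and the primes ramified in $F$, such that $N_p$ contains a unimodular lattice for all $p\notin\Sigma$. By weak approximation, there is a $\xi_0\in F^\ast$ with the required signs that agrees with $\xi_p$ up to squares for all $p\in\Sigma$. Let $\mathfrak a$ be the part of the ideal $(\xi_0)$ prime to $\Sigma$. Every ray class contains infinitely many prime ideals. So there is a prime $\mathfrak p_0=\eta\,\mathfrak a$, lying over some $p_0\notin\Sigma$, with $\eta$ totally positive and a square in $F\otimes\QQ_p$ for all $p\in\Sigma$. Put
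$$\xi=\eta\,\xi_0,\qquad N'=X_\xi\oplus\langle\det X_\xi\cdot\det N\rangle.$$

The forms $N$ and $N'$ have the same dimension and determinant. They are isometric over $\RR$ and over $\QQ_p$ for $p\in\Sigma$, since $X_\xi$ embeds into $N$ there. For $p\notin\Sigma\cup\{p_0\}$, the element $\xi$ is a unit at $p$. So both forms contain unimodular lattices, and they are isometric because $p$ is odd. By Hilbert reciprocity, their Hasse invariants agree at $p_0$ as well. The Hasse--Minkowski theorem now gives $N'\cong N$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:propagate}.}
(i) We check condition (c) of Proposition \ref{prop:dense}. Since $P_0$ is defined over $F$, the space $W$ is defined over $F$ if and only if the line $\RR\cdot\ell=W\cap P_0^\perp$ has a generator $\ell_F\in\Lambda_F$. We already know that $\tau P_0\perp P_0$ for $\tau\ne\id$. So $\tau W\perp W$ holds for all $\tau\ne\id$ if and only if $\ell_F$ is orthogonal to all $\tau P_0$ and to all $\tau\ell_F$ with $\tau\ne\id$. By \eqref{eqn:hull}, the first condition means $\ell_F\in N\otimes F$. The assertion about $(\ast)$ follows from Theorem \ref{thm:general}(ii) and (iv).

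(ii) If $d\ne0$, the $n$ conjugates of $\ell_F$ are pairwise orthogonal and non-isotropic, hence linearly independent. Thus $n\le\rho(S)=22-2n$. This means $n\le7$, or equivalently $\rho(S)\geq8$.

Conversely, let $n\le7$ and embed $X_\xi$ into $N$ by Proposition \ref{prop:trace}. The primitive idempotents $e_\tau$ of $F\otimes\RR$ form an orthogonal basis of $X_\xi\otimes\RR$ with $(e_\tau.e_\tau)=\tau(\xi)$. The vector $e_{\id}$ is defined over $F$, and its conjugates are the $e_\tau$. So its image $\ell_F$ satisfies the condition in (i), and $d=\xi$ can have either sign.

The condition in (i) is invariant under real scaling and under ${\rm O}(N)$. The group ${\rm O}(N)$ is dense in ${\rm O}(N\otimes\RR)$, as the latter is generated by reflections. By Witt's theorem, ${\rm O}(N\otimes\RR)$ acts transitively on the vectors of any given non-zero square. This proves the density.

In particular, for $\rho(S)\geq8$ some of these classes lie in the ample cone and so are K\"ahler. By Theorem \ref{thm:general}(iv), all their projective twistor fibres have CM. Conversely, projective fibres are dense in every twistor family. Indeed, any $w\in W\setminus\{0\}$ is a limit of rational classes $h$ of positive square, and the projective planes $W\cap h^\perp$ converge to $W\cap w^\perp$. So if all projective fibres have CM, then the CM fibres are dense and $\rho(S)\geq8$.\qed

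\begin{remark}
When $d>0$ and the CM fibres are dense, their CM fields are easily listed. The spaces $\tau W\subset W^\perp$, for $\tau\ne\id$, are negative definite. So the CM planes are exactly the planes in $W$ defined over $F$. Let $B$ be the even Clifford algebra of $W\cap\Lambda_F$, a totally definite quaternion algebra over $F$. Its non-zero pure quaternions are the products $e_1e_2$ of non-zero orthogonal vectors, and $(e_1e_2)^2=-(e_1.e_1)(e_2.e_2)$. By Lemma \ref{lem:CM}, the fields $K(\ks_t)$ of the projective fibres are precisely the quadratic extensions of $F$ that embed into $B$.
\end{remark}

\begin{remark}
Section \ref{sec:Hodge} only uses the signature of $\Lambda$, so it applies to the Beauville--Bogomolov form of any compact hyperk\"ahler manifold. There, the proof of Theorem \ref{thm:propagate} shows that $3[F:\QQ]\le b_2$ is necessary, and $3[F:\QQ]\le b_2-3$ is sufficient, for the existence of a K\"ahler class with dense CM fibres.
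\end{remark}

\end{document}
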